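\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xcolor,mdframed}
\usepackage[skip=5pt]{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=violet]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}{Result}
\newenvironment{rslt}{\begin{mdframed}[backgroundcolor=gray!20,hidealllines=true]\begin{result}}{\end{result}\end{mdframed}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Exp}{\mathbf{E}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\title{Deterministic Spanning Forest with Near Linear Query Complexity\\ Needs $\Theta(\log n/\log\log n)$ Rounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

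\begin{document}
\maketitle

\begin{abstract}
We study how many rounds of LINEAR queries are needed to find a spanning forest of a hidden $n$-vertex graph, where a query returns any chosen linear combination of the edge weights. With randomness, one round of $\Ot(n)$ queries is enough. Assadi, Chakrabarty, and Khanna [ESA 2021] gave a deterministic algorithm with $O(r)$ rounds and $\Ot(n^{1+1/r})$ queries. They proved this tradeoff necessary for the weaker OR queries, and left LINEAR queries open.

We settle this question: every deterministic $r$-round algorithm makes $\Omega(n^{1+1/r}/(r\log n))$ LINEAR queries, even with arbitrary real coefficients. We then remove the assumption of linearity. Every deterministic $r$-pass algorithm that finds a spanning forest in a dynamic multigraph stream of polynomial length uses $\Omega(n^{1+1/r}/(r^4\log n))$ bits of memory.

Hence, with near linear resources, $\Theta(\log n/\log\log n)$ is the deterministic round complexity and the deterministic pass complexity of the problem.
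\end{abstract}

\section{Introduction}

A weighted graph on $n$ known vertices is hidden from us. It is described by a non-negative vector $x$ with one entry for each pair of vertices, and its edges are the pairs with positive entries. A LINEAR query names a real vector $f$ and receives $\ip{f}{x}$. The task is to output a spanning forest. Bor\r{u}vka's algorithm, with a binary search for each edge, does this deterministically with $\Ot(n)$ queries.\footnote{$\Ot(\cdot)$ hides factors polylogarithmic in $n$.} These queries come in $O(\log^2 n)$ {\em rounds}, each of which depends on the answers to the earlier ones. We ask how far the number of rounds can be lowered while the query complexity stays near linear.

The question is basic to two areas. Cut queries, additive queries and matrix-vector products are all made of LINEAR queries, so a lower bound here holds for each of them. Also, one round of queries can be evaluated in one pass over a stream of edge insertions and deletions. Ahn, Guha, and McGregor~\cite{AGM12} used this to start the study of dynamic graph streams: they find a spanning forest with one round of $\Ot(n)$ {\em random} measurements. One would like to know whether a few more rounds can replace the randomness.

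Assadi, Chakrabarty, and Khanna~\cite{ACK21} (ACK below) took up this question. They gave a deterministic algorithm with $O(r)$ rounds and $\Ot(n^{1+1/r})$ queries, and two lower bounds. First, finding {\em one} positive entry of a non-negative vector of length $N$ in $r$ rounds takes $N^{1/r}-1$ LINEAR queries in some round. Second, finding a spanning forest takes $\widetilde\Omega(n^{1+1/r})$ OR queries, which only report whether a set of pairs contains an edge. The corresponding bound for LINEAR queries was left open. It does not follow from the first bound, because one query may involve all vertices and so help many searches at once.

Our first result proves it.

\begin{rslt}\label{res:1}
Every deterministic $r$-round algorithm that finds a spanning forest makes $\Omega(n^{1+1/r}/(r\log n))$ LINEAR queries. With $\Ot(n)$ queries, $\Theta(\log n/\log\log n)$ rounds are necessary and sufficient (see Corollary~\ref{cor:forest}).
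\end{rslt}

\paragraph{Dynamic Streams.}
A streaming algorithm need not be a linear sketch. The general reductions from streaming algorithms to sketches~\cite{LNW14,AHLW16} use extremely long streams, and they can fail on short ones~\cite{KP20}. We give a direct argument for short streams. To our knowledge, it is the first polynomially superlinear lower bound for this problem with more than one pass.

\begin{rslt}\label{res:2}
Every deterministic $r$-pass algorithm that finds a spanning forest in dynamic multigraph streams uses $\Omega(n^{1+1/r}/(r^4\log n))$ bits of memory. This holds for streams of length $n^{O(1)}$ in which all insertions precede all deletions. With $\Ot(n)$ bits, $\Theta(\log n/\log\log n)$ passes are necessary and sufficient (see Corollary~\ref{cor:forest}).
\end{rslt}

\paragraph{Recovering Many Elements.}
Both results come from a direct sum theorem that makes no reference to graphs. It applies to any task whose output names many edges, such as finding an approximately maximum matching (see Corollary~\ref{cor:matching}).

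\begin{rslt}\label{res:3}
Suppose at least half of the entries of a non-negative vector of length $N$ are positive. Finding $k$ of them deterministically in $r$ rounds takes $k(N/k)^{1/r}$ LINEAR queries, up to factors polylogarithmic in $N$. The same holds for the memory of $r$-pass streaming algorithms (see Lemma~\ref{lem:search} and Theorems~\ref{thm:linear} and~\ref{thm:stream}).
\end{rslt}

As in ACK, our problem is to output the edges of a forest in a weighted graph or multigraph. We do not prove lower bounds for simple graphs, or for only deciding whether the graph is connected. We leave these two variants open.

\subsection{Our Techniques}

\paragraph{Linear Queries.}
Our argument has parallels in the work of Chakrabarty, Dudeja, and Saulpic~\cite{CDS26} on learning partitions with pair queries. Their algorithms rest on one idea: a small random sample meets every large part, and what it misses is small enough to be treated directly. Their deterministic lower bound uses an adversary that gives up $O(n/r)$ merges in each round. In exchange, a measure of the algorithm's progress (a chromatic number) grows by only a polylogarithmic factor. Our accounting is similar, and we put random sampling in the hands of the adversary.

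To see how, suppose each query is the sum over a set of coordinates. The adversary wants every set with a positive answer to be large, of size at least $1/p$. When $q$ new queries arrive, it would like to set to zero each new set of size below $1/p'$, for some $p'>p$. These sets cover a region $D$ of at most $q/p'$ coordinates. The trouble is that $D$ may contain old sets that were answered positively. But the old sets are large, so a random sample of $D$ at rate about $p$ meets all of them. The adversary keeps the sample, concedes it to the algorithm, and erases the rest of $D$. This costs about $qp/p'$ coordinates. If $p'/p=n^{1/r}$ and $q\ll n^{1+1/r}$, the total over $r$ rounds is too small to form a spanning forest.

For LINEAR queries, meeting the old sets is not enough. Every old answer must be reproduced exactly, and coefficients may have any sign and scale. We therefore replace ``all positive sets are large'' by ``all leverage scores of the known functionals are small''. A reweighting lemma of Cohen et al.~\cite{CLM15} then supplies the region $D$. The $\ell_1$ sampling argument of Talagrand~\cite{Tal90} and Cohen and Peng~\cite{CP15} shows that the sample preserves all old answers approximately. Duality turns this into an exact correction by small relative changes.

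\paragraph{Dynamic Streams.}
Here there is no subspace of queries to begin with, so we produce one. We cut the stream into polynomially many segments, in the spirit of Hosseini, Lovett, and Yaroslavtsev~\cite{HLY19}. For each segment we keep a large set of contents that the algorithm cannot tell apart. Coordinates about which too much is known get fixed, as in the density restoration step of lifting theorems~\cite{GLM16}. The directions in which the remaining sets have small average variance play the role of the queries. Directions orthogonal to them can be realized, up to a small error, by choosing the contents of the segments. A second entropy argument removes this error on the coordinates that must be exactly zero.

\subsection{Related Works}

{\em Rounds and determinism.}
The closest work is ACK~\cite{ACK21}, whose lower bounds are also adversary arguments. For partition learning, Black, Mazumdar, and Saha~\cite{BMS25} determined the deterministic tradeoff when the number of parts is known, and~\cite{CDS26} showed that randomness brings the number of rounds down to a constant. Kenneth-Mordoch and Krauthgamer~\cite{KK25} give randomized tradeoffs for minimum cut with cut queries. Chakrabarty and Liao~\cite{CL26} study hypergraph connectivity in that model. Recent deterministic algorithms for minimum cut~\cite{K26,Lee26} aim at the total number of cut queries.

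\noindent
{\em Sketches and streams.}
For randomized one-pass algorithms, the space complexity of finding a support element and of finding a spanning forest is known~\cite{KNP17,NY19}. Randomized sketches also give cut sparsifiers of weighted graphs in near linear space~\cite{CKL22,LMW26}. For randomized constant-factor approximate matching in dynamic streams of simple graphs, $\Theta(\log\log n)$ passes are necessary and sufficient~\cite{ABK25}.

\subsection{Preliminaries}

In {\em $(N,k)$-recovery}, the hidden vector $x\in\R^N_{\ge0}$ has at least $N/2$ positive entries, and the algorithm must output $k$ distinct elements of $\supp(x)$. For $r$ rounds or passes we write
\[
K:=(N/k)^{1/r}.
\]
We assume that $K\ge2$, so that $r\le\log_2N$, and that $N$ exceeds a large absolute constant.

In a dynamic stream, $x$ starts at zero and each update adds $+1$ or $-1$ to one entry. No entry ever becomes negative. An algorithm with $s$ bits has at most $2^s$ memory states, and its output is a function of its last state. We place no limit on its computation.

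Entropies are in nats. We write $\circ$ for the entrywise product, $\one_S$ for the indicator of $S$, and $w\circ F=\{w\circ f:f\in F\}$. A subspace $F\subseteq\R^A$ is {\em $p$-flat} if $f_e^2\le p\|f\|_2^2$ for all $f\in F$ and $e\in A$. Equivalently, the diagonal entries of the orthogonal projection $\Pi$ onto $F$, known as leverage scores, are at most $p$. The following is immediate from these two descriptions.

\begin{fact}\label{fact:flat}
Let $F$ be $p$-flat. Then $|\Pi_{ee'}|\le p$ and $\sum_{e'}\Pi_{ee'}^2\le p$ for all $e,e'$. If all entries of $w$ lie in $[\alpha,\beta]$ with $\alpha>0$, then $w\circ F$ is $(\beta/\alpha)^2p$-flat.
\end{fact}

We also use three standard inequalities~\cite{LT91,BLM13}. Below, the $\sigma_e$ are independent uniform signs.

\begin{fact}\label{fact:prob}
\begin{enumerate}
\item[(a)] (Symmetrization.) For independent random functions $Z_e$,
\[
\Exp\sup_f\Big|\sum_e(Z_e(f)-\Exp Z_e(f))\Big|\le2\Exp\sup_f\Big|\sum_e\sigma_eZ_e(f)\Big|.
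\]
\item[(b)] (Contraction.) For a bounded set $S$ of vectors,
$\Exp\sup_{t\in S}\big|\sum_e\sigma_e|t_e|\big|\le2\Exp\sup_{t\in S}\big|\sum_e\sigma_et_e\big|$.
\item[(c)] (Bernstein.) Suppose each of $Z_1,\dots,Z_N$ is a sum of independent mean-zero terms of absolute value at most $\beta$, and has variance at most $\beta$. Then
$\Exp\max_j|Z_j|\le\sqrt{2\beta\ln(2N)}+\beta\ln(2N)$.
\end{enumerate}
\end{fact}

\section{Algorithms for Linear Queries}

This section records the upper bounds that our results match. The theorem is due to ACK, and we include a short proof for completeness.

\begin{theorem}[\cite{ACK21}]\label{thm:upper}
For $1\le r\le\frac12\log_2n$, a spanning forest can be found deterministically in $O(r)$ rounds of $O(n^{1+1/r})$ queries each, all with coefficients in $\{0,1\}$.
\end{theorem}

\begin{lemma}\label{lem:search}
Let $x\ge0$ have length at most $kL^r$, where $L\ge2$ is an integer. Then $r$ rounds of $kL$ subset sums find $\min(k,|\supp(x)|)$ elements of $\supp(x)$. In particular, $rk\lceil K\rceil$ queries solve $(N,k)$-recovery.
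\end{lemma}
\begin{proof}
Split the coordinates into $kL$ blocks of size at most $L^{r-1}$ and query their sums. Keep $k$ blocks with positive sum, or all of them if there are fewer. Split each kept block into $L$ blocks and repeat. The kept blocks always contain at least $\min(k,|\supp(x)|)$ support elements, and in round $r$ they are singletons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We grow a forest in phases. Call a component of the forest {\em active} if an edge leaves it; one round tests this. Suppose $c\ge1$ components are active. Put $b=n^{1+1/r}/c\in[4,n^2]$ and $L=\lfloor\sqrt b\rfloor\ge b^{1/4}$.

By Lemma~\ref{lem:search}, each active component finds $L$ adjacent components, or all of them if there are fewer, and then finds one edge to each. This takes $O(\log n/\log b)$ rounds of $cL^2\le n^{1+1/r}$ queries. We add the edges found, skipping those that close a cycle.

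A new component that is still active contains an old one that did not find all its neighbors. It therefore contains more than $L$ old active components. So $b$ grows to at least $b^{5/4}$. Initially $b\ge n^{1/r}$, and the total number of rounds is $O(\sum_j r(4/5)^j)=O(r)$.
\end{proof}

On a stream of polynomial length, each such query is a counter of $O(\log n)$ bits. Storing all answers turns rounds into passes.

\section{Lower Bounds for Linear Queries}

Our goal in this section is the following.

\begin{theorem}\label{thm:linear}
There is an absolute constant $C$ such that every deterministic $r$-round algorithm for $(N,k)$-recovery makes more than $kK/(Cr\ln N)$ LINEAR queries on some input.
\end{theorem}

\subsection{Flattening and Transferring}

The first lemma chooses the region to be erased. It is the coherence-reducing reweighting of Cohen et al.; we give a proof to keep the argument self-contained.

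\begin{lemma}[\cite{CLM15}]\label{lem:flatten}
Let $F\subseteq\R^N$ have dimension at most $q$, and let $p>0$. There is $w\in[0,1]^N$, with at most $q/p$ entries below $1$, such that $w\circ F$ is $p$-flat.
\end{lemma}
\begin{proof}
Write $F$ as the column space of a matrix with rows $b_e$, and let $\rk$ be the rank function of the rows. Let $D_0$ be a largest minimizer of $\rk([N]\setminus D)+p|D|$. Put $S=[N]\setminus D_0$ and $\rho=\rk(S)$. Then $|D_0|\le(q-\rho)/p$. By the choice of $D_0$, there is $\gamma>0$ with
\[
\rho-\rk(S\setminus D)\le(p-\gamma)|D|\qquad\text{for all }D\subseteq S.
\]
Set $w=0$ on $D_0$. If $\rho=0$, set $w=1$ on $S$ and we are done. Otherwise, regard the rows in $S$ as vectors of $\R^\rho$, and for $t\in\R^S_{\ge0}$ let
\[
\Phi(t)=\tfrac12\ln\det\Big(\sum_{e\in S}\exp(-2t_e)\,b_eb_e^{\top}\Big)+p\sum_{e\in S}t_e.
\]
By the Cauchy--Binet formula, the first term is at least a constant minus $\min_B\sum_{e\in B}t_e$, where $B$ ranges over bases of $S$. The greedy algorithm shows that this minimum equals
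\[
\int_0^\infty\big(\rho-\rk\{e:t_e\le\theta\}\big)\,d\theta\le(p-\gamma)\sum_et_e.
\]
Hence $\Phi(t)\to\infty$ as $\|t\|\to\infty$, and $\Phi$ has a minimizer $t$. Set $w_e=\exp(-t_e)$ on $S$. We have $\partial\Phi/\partial t_e=p-\tau_e$, where $\tau_e$ is the leverage score of $e$ in $w\circ F$. So $\tau_e\le p$ for all $e$, with equality when $t_e>0$. The scores sum to $\rho$, so at most $\rho/p$ coordinates have $t_e>0$.
\end{proof}

The second lemma is the sampling step. It removes a fraction $d_e$ of each coordinate and moves the removed mass onto a sparse set, in a way that no functional in $F$ can detect.

\begin{lemma}[Transfer]\label{lem:transfer}
There is an absolute constant $c_1\ge1$ with the following property. Let $F\subseteq\R^A$ be $p$-flat, where $p>0$ and $|A|\le N$. Let $d\in[0,1]^A$ have support $D$, let $0<\eps\le1/2$, and put $\pi=\min\{1,c_1p\,\eps^{-2}\ln N\}$. Then there are $R\subseteq D$ with $|R|\le4\pi|D|$ and $\eta\in[-\eps,\eps]^A$ such that
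\[
g\circ(\one+\eta)-\one\ \perp\ F,\qquad\text{where }g=\one-d+\tfrac1\pi\,d\circ\one_R.
\]
\end{lemma}
\begin{proof}
If $\pi=1$ or $D=\emptyset$, take $R=D$ and $\eta=0$. Otherwise, include each element of $D$ in $R$ independently with probability $\pi$. Then $\Exp g=\one$. With $f$ ranging over the vectors of $F$ with $\|f\|_1\le1$, let
\[
X_1=\sup_f\Big|\sum_e(g_e-1)f_e\Big|,\qquad X_2=\sup_f\Big|\sum_e(g_e-1)|f_e|\Big|.
\]
Let $u=\frac1\pi\,\sigma\circ d\circ\one_R$. Apply symmetrization, and for $X_2$ also contraction with $R$ fixed. This bounds both $\Exp X_1$ and $\Exp X_2$ by
\[
4\Exp\sup_f|\ip uf|=4\Exp\sup_f|\ip{\Pi u}f|\le4\Exp\|\Pi u\|_\infty.
\]
By Fact~\ref{fact:flat}, each entry of $\Pi u$ satisfies the hypothesis of Fact~\ref{fact:prob}(c) with $\beta=p/\pi=\eps^2/(c_1\ln N)$. So, for $c_1$ large, $\Exp X_1$ and $\Exp X_2$ are at most $\eps/8$. By Markov's inequality, some outcome has $X_1\le\eps/2$, $X_2\le\eps/2$ and $|R|\le4\pi|D|$. Fix it.

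For every $f\in F$ we now have $\sum_eg_e|f_e|\ge(1-\eps/2)\|f\|_1$, and therefore
\[
|\ip{\one-g}f|\le\tfrac\eps2\|f\|_1\le\eps\sum_eg_e|f_e|.
\]
The right side is a seminorm on $\R^A$. By the Hahn--Banach theorem, $f\mapsto\ip{\one-g}f$ extends from $F$ to a functional $\ip v\cdot$ on $\R^A$ with the same bound. Testing on unit vectors gives $|v_e|\le\eps g_e$. Thus $v=g\circ\eta$ for some $\eta\in[-\eps,\eps]^A$, and $g+v-\one\perp F$.
\end{proof}

\subsection{The Adversary}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $C=2000c_1$. Suppose an algorithm always makes at most $q=kK/(Cr\ln N)$ queries. Define
\begin{equation}\label{eq:p}
p_i=8qK^{i-1}/N.
\end{equation}
Since $K\ge2$ and $K^r=N/k$, we have
\begin{equation}\label{eq:pfacts}
\sum_{i=1}^r\frac q{p_i}\le\frac N4,\qquad p_r=\frac{8q}{kK}.
\end{equation}
Let $Q_i$ be the span of the queries of rounds $1,\dots,i$. The adversary holds a vector $x=z+a$ with $z,a\ge0$. We call $z$ the {\em conceded} part and $a$ the {\em live} part. Initially $z=0$ and $a=\one$. After round $i$, the vector $x$ agrees with all answers so far, and $a\circ Q_i$ is $9p_i$-flat.

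On receiving the queries of round $i$, the adversary does the following.
\begin{enumerate}
\item It applies Lemma~\ref{lem:flatten} to $a\circ Q_i$ with parameter $p_i$. This gives $w$, and the set $D_i=\{e:w_e<1\}$ has size at most $q/p_i$.
\item If $i=1$, it replaces $a$ by $w$. If $i\ge2$, it applies Lemma~\ref{lem:transfer} to the $9p_{i-1}$-flat space $a\circ Q_{i-1}$, with $d=\one-w$ and $\eps=1/2$. It replaces $a$ and $z$ by
\[
a'=a\circ w\circ(\one+\eta),\qquad z'=z+\tfrac1\pi\,a\circ d\circ\one_R\circ(\one+\eta).
\]
\item It answers the queries of round $i$ using the new $x$.
\end{enumerate}
For $i\ge2$, the change in $x$ is $a\circ(g\circ(\one+\eta)-\one)$. This is orthogonal to $Q_{i-1}$, so the old answers remain correct. The space $a'\circ Q_i$ is $9p_i$-flat by Fact~\ref{fact:flat}.

A coordinate outside $\bigcup_iD_i$ always has $a_e>0$. By~\eqref{eq:pfacts}, $x$ therefore keeps at least $3N/4$ positive entries. So $x$ is a legal input throughout, which justifies the bound $\dim Q_i\le q$ used in step 1.

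In round $i\ge2$, the support of $z$ grows by at most
\[
4\pi|D_i|\le144c_1p_{i-1}\ln N\cdot\frac q{p_i}=\frac{144c_1k}{Cr}.
\]
Hence $|\supp(z)|<k$ at the end, and the algorithm outputs some coordinate $e$ with $z_e=0$.

Apply Lemma~\ref{lem:transfer} once more, to $a\circ Q_r$ with $d=\one_{\{e\}}$ and $\eps=1/2$. This time
$|R|\le144c_1p_r\ln N=1152c_1/(Cr)<1$, so $R$ is empty. The vector
\[
x'=z+a\circ(\one-\one_{\{e\}})\circ(\one+\eta)
\]
is non-negative, agrees with all the answers, and has at least $3N/4-1\ge N/2$ positive entries. But $x'_e=0$, so the algorithm is wrong on $x'$.
\end{proof}

\section{Lower Bounds for Dynamic Streams}

We now run the same adversary against an arbitrary streaming algorithm.

\begin{theorem}\label{thm:stream}
There is an absolute constant $C$ such that every deterministic $r$-pass algorithm for $(N,k)$-recovery uses more than $kK/(Cr^4\ln N)$ bits. This holds even for streams of at most $N^{14}$ updates in which all insertions precede all deletions.
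\end{theorem}

\subsection{Batches}

Throughout this section,
\[
T=N^{12},\qquad W=N^9,\qquad J=N^7.
\]
A {\em batch} consists of $T$ segments. Segment $t$ inserts a vector $y_t\in\{0,1\}^N$, in increasing order of coordinates. In an {\em open} batch, the adversary has only committed to nonempty sets $Y_t\subseteq\{0,1\}^N$. To {\em close} the batch is to choose one $y_t\in Y_t$ for every $t$.

Let $\mu_t$ and $V_t$ be the mean and the covariance matrix of the uniform distribution on $Y_t$. For $D\subseteq[N]$, let $H(Y_t|_D)$ be the entropy of its marginal on $D$. Define
\[
\Gamma=\frac4T\sum_tV_t,\qquad\Delta(D)=\frac1T\sum_t\big(|D|\ln2-H(Y_t|_D)\big).
\]
Each term of $\Delta(D)$ is non-negative. If every $Y_t$ is the whole cube, then $\Gamma=I$ and $\Delta\equiv0$.

An open batch is {\em $(A,p)$-stable} if every $Y_t$ is constant on the coordinates outside $A$, if $\Gamma\preceq(1+p)I$, and if $\Delta(D)\le p|D|$ for all $D\subseteq A$.

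The adversary will repeatedly shrink the sets $Y_t$. The next lemma lets it do so as though the choices were random.

\begin{lemma}[Refinement]\label{lem:refine}
Suppose the sets $Y_t$ of an open batch are presented in order, each with a partition that may depend on earlier choices. Let $H_t$ be the entropy of the class of a uniform element of $Y_t$. One can replace each $Y_t$ by one of its classes so that
\begin{enumerate}
\item[(i)] each entry of $\sum_t\mu_t$ changes by at most $2N^7$;
\item[(ii)] the new $\Gamma$ is at most the old $\Gamma$ plus $2N^{-5}I$ in the semidefinite order;
\item[(iii)] $\frac1T\sum_t\ln|Y_t|$ decreases by at most $\frac1T\sum_tH_t+2N^{-5}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Associate with each class the vector that lists its mean, four times its covariance matrix, and the logarithm of its size. This vector has Euclidean norm at most $2N$. If a class of $Y_t$ is drawn with probability proportional to its size, the expectations of the three parts are $\mu_t$, a matrix that is at most $4V_t$, and $\ln|Y_t|-H_t$.

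Keep the running sum of the deviations of the chosen vectors from these expectations. A random class would increase the squared norm of this sum by at most $4N^2$ in expectation. Choose a class that does no worse. The final sum has norm at most $2N\sqrt T=2N^7$, which gives all three statements.
\end{proof}

\subsection{Closing a Stable Batch}

The next lemma is an integer version of Lemma~\ref{lem:transfer}. The vector $h$ stands for the contribution of the rest of the stream.

\begin{lemma}[Closing]\label{lem:close}
There is an absolute constant $c_2$ with the following property. Consider an $(A,p)$-stable batch with $p\ge1/N$, and let $D\subseteq A$. Let $h\in\R^N$ be integral on $D$, and suppose that $x=h+\sum_t\mu_t$ has all its entries on $A$ in $[W/2,2W]$. Then the batch can be closed so that $x'=h+\sum_ty_t$ satisfies:
\begin{enumerate}
\item[(a)] on $D$, $x'$ is non-negative and has at most $c_2\,p\,r^2\ln N\cdot|D|$ nonzero entries;
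\item[(b)] on $A\setminus D$, $|x'_e-x_e|\le W/(4r)$;
\item[(c)] outside $A$, $x'=x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (c) holds for every choice, so we restrict all vectors and matrices to $A$. There are four steps.

\medskip\noindent{\bf Step 1: reserve segments for exact corrections.}
For $R_0\subseteq D$ and $e\in D\setminus R_0$, call segment $t$ a {\em switch for $e$} if $Y_t$ contains two vectors that differ at $e$ and agree on $D\setminus(R_0\cup\{e\})$. Start with $R_0=\emptyset$. While some $e\in D\setminus R_0$ has fewer than $2JN$ switches, add it to $R_0$.

Suppose $e_1,\dots,e_m$ were added, in this order. At most $2JN^2\le T/2$ segments were a switch for some $e_j$ at the moment it was added. In any other segment, the $e_j$ entry of $y\in Y_t$ is determined by the entries on $D\setminus\{e_1,\dots,e_j\}$. Taking $j=m,m-1,\dots,1$, we see that the entries on $D\setminus R_0$ determine all entries on $D$. Such a segment has $H(Y_t|_D)\le(|D|-m)\ln2$. Therefore $\frac12m\ln2\le\Delta(D)\le p|D|$, and
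\[
|R_0|\le3p|D|.
\]

Now reserve $2J$ switches for every $e\in D\setminus R_0$, using no segment twice. For each reserved switch fix its pair of vectors. Set $J$ of the switches for $e$ to the vector with $e$ entry $0$, and the other $J$ to the vector with $e$ entry $1$. By flipping at most $J$ of them, we can later change coordinate $e$ by any integer in $[-J,J]$. This has no effect on the other coordinates of $D\setminus R_0$.

Let $\tilde x$ be $x$ with the means of the reserved segments replaced by their settings. Then $\|\tilde x-x\|_\infty\le2JN=2N^8$, so the entries of $\tilde x$ lie in $[W/3,3W]$.

\medskip\noindent{\bf Step 2: find a flat subspace.}
Let $\Gamma'=\frac4T\sum V_t$, with the sum over unreserved segments. Then $\Gamma'\preceq(1+p)I$. By Pinsker's inequality, a bit with mean $\mu$ and entropy $H$ has
\[
4\mu(1-\mu)=1-(2\mu-1)^2\ge1-2(\ln2-H).
\]
Thus $\Gamma_{ee}\ge1-2\Delta(\{e\})\ge1-2p$, and $\Gamma'_{ee}\ge1-2p-2JN/T\ge1-3p$.

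Let $F$ be spanned by the eigenvectors of $\Gamma'$ with eigenvalue below $1/2$, and let $\Pi$ project onto $F$. Then $\frac12\Pi\preceq(1+p)I-\Gamma'$. Comparing diagonals shows that $F$ is $8p$-flat. By Fact~\ref{fact:flat}, $\tilde x\circ F$ is $648p$-flat.

\medskip\noindent{\bf Step 3: transfer.}
Apply Lemma~\ref{lem:transfer} to $\tilde x\circ F$ with $d=\one_{D\setminus R_0}$ and $\eps=1/(24r)$. It returns $R\subseteq D\setminus R_0$, $g$ and $\eta$, and
\[
|R_0|+|R|\le c_2\,p\,r^2\ln N\cdot|D|
\]
for a suitable constant $c_2$. Put $x^*=\tilde x\circ g\circ(\one+\eta)$ and $v=x^*-\tilde x$. Then $v\perp F$. The vector $x^*$ vanishes on $D\setminus(R_0\cup R)$ and is at least $W/4$ on $R_0\cup R$. On $A\setminus D$ it is within $W/(8r)$ of $\tilde x$. Since $\pi\ge1/N$, we also have $\|v\|_\infty\le6WN$.

\medskip\noindent{\bf Step 4: realize the transfer.}
On $F^\perp$, all eigenvalues of $\Gamma'$ are at least $1/2$. So $v=\Gamma'\theta$ for some $\theta$ with $\|\theta\|_2\le2\|v\|_2\le12WN^{3/2}$. Independently for each unreserved segment, choose $y\in Y_t$ with probability
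\[
\frac1{|Y_t|}\Big(1+\frac4T\ip\theta{y-\mu_t}\Big).
\]
These numbers sum to $1$. They are non-negative because $\frac4T\|\theta\|_2\sqrt N\le48WN^2/T\le1$. The mean of the chosen vector is $\mu_t+\frac4TV_t\theta$. Hence $h+\sum_ty_t$ has mean $\tilde x+\Gamma'\theta=x^*$, and its expected squared distance from $x^*$ is at most $TN\le J^2$. Fix an outcome within distance $J$ of $x^*$.

On $D\setminus(R_0\cup R)$, the entries of $h+\sum_ty_t$ are now integers in $[-J,J]$. Flip switches to make all of them zero, and call the result $x'$. This takes at most $JN$ flips, so $\|x'-x^*\|_\infty\le2N^8$. Thus $x'$ is positive on $R_0\cup R$, which proves (a). On $A\setminus D$ we get $|x'_e-x_e|\le W/(8r)+4N^8\le W/(4r)$, which proves (b).
\end{proof}

\subsection{The Adversary}

\begin{proof}[Proof of Theorem~\ref{thm:stream}]
Take $C=20c_2$. Suppose an algorithm uses $s\le kK/(Cr^4\ln N)$ bits. An algorithm with one state has a fixed output and is clearly wrong, so assume $s\ge1$. If its behavior on illegal streams is undefined, define it arbitrarily. Put $q=2rs$ and define $p_i$ by~\eqref{eq:p}. Then~\eqref{eq:pfacts} holds, and every $p_i\ge1/N$.

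The stream consists of batches $r,r-1,\dots,1$, {\em in this order}, followed by the deletion of an integer vector $b\ge0$. Initially all batches are open, every $Y_t$ is the whole cube, and the {\em live} set is $A=[N]$. The {\em center} is the sum of the means of the open segments and the vectors of the closed segments, minus $b$.

In pass $i$, the adversary does the following.
\begin{enumerate}
\item It runs the algorithm through batches $r,\dots,i$. For each segment, it partitions $Y_t$ according to the memory state at the end of the segment, and chooses a class by Lemma~\ref{lem:refine}.
\item While batch $i$ has a set $D\subseteq A$ with $\Delta(D)>p_i|D|$, it {\em fixes} $D$. That is, in batches $r,\dots,i$ it partitions each $Y_t$ by the entries on $D$, chooses classes by Lemma~\ref{lem:refine}, and removes $D$ from $A$. Let $D_i$ be the union of the sets fixed in this pass, and let $A_i$ be the live set that remains.
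\item If $i=1$, it chooses $b$ so that the center is $0$ outside $A_1$ and within $1$ of $W$ on $A_1$. If $i\ge2$, it closes batch $i-1$ by Lemma~\ref{lem:close}, applied with $A_{i-1}$, $p_{i-1}$ and $D_i$. Here $h$ is the center without the contribution of batch $i-1$.
\item Everything after batch $i$ is now determined, and it runs the algorithm to the end of the pass.
\end{enumerate}
By induction, all choices of $y_t\in Y_t$ in the open batches lead to the same memory state at every segment boundary of passes $1,\dots,i$. Closing batch $i-1$ during pass $i$ is consistent with this, because that pass has not yet reached batch $i-1$. It remains to check that step 3 is possible and to count.

\medskip\noindent{\em Stability.}
Step 1 occurs $r$ times, and a set is fixed at most $N$ times. So each batch is refined at most $2N$ times, and it always has $\Gamma\preceq(1+4N^{-4})I\preceq(1+p_1)I$. Together with the stopping rule of step 2, this makes batch $i$ $(A_i,p_i)$-stable at the end of that step. The batch is not touched again before it is closed.

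\medskip\noindent{\em Few coordinates are fixed.}
Follow $\Delta(A)=|A|\ln2-\frac1T\sum_t\ln|Y_t|$ for batch $i$, as both $A$ and the sets $Y_t$ change. It starts at $0$ and is never negative. By Lemma~\ref{lem:refine}(iii), step 1 increases it by at most $s+2N^{-5}$. Fixing $D$ decreases it by at least $\Delta(D)-2N^{-5}$. Therefore
\[
p_i|D_i|\le rs+4N^{-4}\le q.
\]
By~\eqref{eq:pfacts}, $|A_r|\ge3N/4$.

\medskip\noindent{\em The center stays in range.}
All refinements together move each entry of the center by at most $2N\cdot r\cdot2N^7\le W/8$. In particular, in the first pass the sum of all means is at least $rT/2-W/8\ge W+1$ on $A_1$. It is a non-negative integer outside $A_1$. So a suitable integer vector $b\ge0$ exists.

Each closing moves a coordinate that stays live by at most $W/(4r)$, and there are at most $r$ closings. Thus a coordinate of the center stays within $1+W/8+W/4\le W/2$ of $W$ until the closing that follows its removal from $A$. When batch $i-1$ is closed, the other open batches are constant on $D_i$, so $h$ is integral there. All hypotheses of Lemma~\ref{lem:close} therefore hold.

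\medskip\noindent{\em Few coordinates are conceded.}
After pass $i$, the center is a non-negative integer vector on $D_i$, and it never changes there again. It is zero on $D_1$. For $i\ge2$, its number of positive entries on $D_i$ is at most
\[
c_2\,p_{i-1}r^2\ln N\cdot\frac q{p_i}=\frac{c_2\,r^2q\ln N}K\le\frac{2c_2k}{Cr}.
\]
So fewer than $k$ coordinates outside $A_r$ are positive.

\medskip\noindent{\em The output is wrong.}
After pass $r$, the output is determined, and only batch $r$ is open. The output contains a coordinate $e$ that either is live or lies outside $A_r$ and has value zero. Close batch $r$ by Lemma~\ref{lem:close}, with $D=\{e\}\cap A_r$. By~\eqref{eq:pfacts},
\[
c_2\,p_r\,r^2\ln N\le\frac{16c_2}{Cr}<1,
\]
so the final vector is zero at $e$ in both cases. It is non-negative, and it is positive on $A_r\setminus\{e\}$, which has at least $N/2$ elements. Since deletions come last, no entry is ever negative. The stream has at most $2rTN\le N^{14}$ updates. So it is a legal input, and the algorithm fails on it.
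\end{proof}

\section{Spanning Forests and Matchings}

We finish by deducing Results~\ref{res:1} and~\ref{res:2}. Let $N=\binom n2$, and identify coordinates with pairs of vertices.

\begin{corollary}\label{cor:forest}
Let $1\le r\le\frac12\log_2n$. A deterministic algorithm that finds a spanning forest needs $\Omega(n^{1+1/r}/(r\log n))$ LINEAR queries if it uses $r$ rounds. It needs $\Omega(n^{1+1/r}/(r^4\log n))$ bits if it uses $r$ passes over a dynamic multigraph stream of polynomial length. With $\Ot(n)$ queries or bits, the optimal number of rounds or passes is $\Theta(\log n/\log\log n)$.
\end{corollary}
\begin{proof}
A graph whose spanning forests have $m$ edges has at most $\binom{m+1}2$ edges. For $m<n/2$ this is less than $N/2$. So a spanning forest algorithm solves $(N,k)$-recovery with $k=\lceil n/2\rceil$. Here $N/k\ge n/2$, which gives $K\ge\max\{2,n^{1/r}/2\}$ for large $n$. The two bounds follow from Theorems~\ref{thm:linear} and~\ref{thm:stream}.

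If the budget is $\Ot(n)$, these bounds force $n^{1/r}\le\log^{O(1)}n$, that is, $r=\Omega(\log n/\log\log n)$. Theorem~\ref{thm:upper} with $r=\lceil\log n/\log\log n\rceil$ gives the matching algorithm in both models.
\end{proof}

The streaming bound also applies to cut queries when the weights are polynomially bounded integers, since $q$ such queries can be evaluated and stored in $O(q\log n)$ bits. So the need for $\Omega(\log n/\log\log n)$ rounds does not come from very large or very precise weights.

\begin{corollary}\label{cor:matching}
Let $1\le\alpha\le\log^{O(1)}n$. A deterministic algorithm that outputs an $\alpha$-approximate maximum cardinality matching, using $\Ot(n)$ LINEAR queries or $\Ot(n)$ bits on dynamic multigraph streams, needs $\Omega(\log n/\log\log n)$ rounds or passes.
\end{corollary}
\begin{proof}
The endpoints of a maximal matching with $m$ edges cover all edges, so the graph has at most $2m(n-1)$ edges. A graph with at least $N/2$ edges therefore has a matching of size at least $n/8$. Apply Theorems~\ref{thm:linear} and~\ref{thm:stream} with $k=\lceil n/(8\alpha)\rceil$.
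\end{proof}

\end{document}
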